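# On cones of degrees of subsets of $\lambda$

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

We ask what remains of Martin's cone theorem when $\omega$ is replaced by an uncountable cardinal $\lambda$.

**0.1 Theorem** (Martin [Mr68], [Mr75]). *Let $A\subseteq\mathcal P(\omega)$ be a union of Turing degrees.*

1) *If $A$ is Borel, then $A$ or its complement includes a cone.*

2) *If $L(\mathbb R)\models \mathrm{AD}$, the same holds whenever $A\in L(\mathbb R)$.*

Under Woodin's axiom $I_0(\lambda)$, the model $L(V_{\lambda+1})$ shares many properties with $L(\mathbb R)$ under AD. Shi [Shi15] studied the analogue of 0.1(2), called *degree determinacy*, for the Zermelo degrees of subsets of $\lambda$ (see 0.5). He showed that it fails in $L(V_{\lambda+1})$, assuming $I_0(\lambda)$ and a further condition on the critical point. He conjectured that its failure at every uncountable cardinal is a theorem of ZFC. Dimonte [Di18, Question 9.11] asks whether it holds in $L(V_{\lambda+1})$ for some $\lambda$.

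For $\lambda$ strong limit singular of uncountable cofinality, the failure follows from Shelah's theorem [Sh:497] that $L(\mathcal P(\lambda))$ then satisfies choice. As far as I recall, [Shi15] also treats regular $\lambda=2^{<\lambda}$, using a coding lemma of Jensen, so no priority is claimed for the bare failure in that case. The case that matters for $I_0$ is countable cofinality.

We prove the conjecture in a stronger form. No large cardinals and no assumptions on cardinal arithmetic are used.

**0.2 Theorem.** *Let $\lambda$ be an uncountable cardinal.*

1) *There is a function $G:\mathcal P(\lambda)\to\lambda$ in $L(\mathcal P(\lambda))$ which is constant on each Zermelo degree and takes every value on every cone. Hence Zermelo degree determinacy fails in $L(\mathcal P(\lambda))$ and in $L(V_{\lambda+1})$.*

2) *If $\lambda$ is singular, this holds for every degree notion $(\le,e)$ with $e\in L(\mathcal P(\lambda))$ (see 0.3). If moreover $e$ is $\lambda$-Borel, the fibres of $G$ can be taken $\lambda$-Borel. So at a singular cardinal even the analogue of 0.1(1) is false.*

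After some standard facts (§1), the proof divides according to the cofinality of $\lambda$.

For singular $\lambda$ (§2) we use the idea of Shelah [Sh:724, §2]. To build a definable equivalence relation on ${}^{\mathrm{cf}(\lambda)}\lambda$, he makes a canonical choice at each level $i<\mathrm{cf}(\lambda)$, from lists fixed in advance. Equivalent objects make the same choice at all large levels, and a cofinality argument combines the levels. Here the object at level $i$ is a small hull of $a\subseteq\lambda$, and the choice is a ladder on an ordinal read off from that hull. We combine the levels by a limit superior, taken in a regular cardinal $\theta>\mathrm{cf}(\lambda)$. This is why countable cofinality causes no difficulty. The ladders play a role like that of the markers of Slaman and Steel [SlSt88].

For regular $\lambda$ (§3) we adapt Friedberg's jump inversion [Fr57], working inside $L[z]$. The parts are put together in §4.

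<u>Notation</u>: Throughout, $\lambda$ is an uncountable cardinal and $\mathrm{pr}$ is the Gödel pairing function on $\lambda$.

For $a\subseteq\lambda$ and $\xi<\lambda$, the $\xi$-th *section* of $a$ is $a^{[\xi]}=\{\eta:\mathrm{pr}(\xi,\eta)\in a\}$. The set $a\oplus b$ has sections $a,b,\emptyset,\emptyset,\dots$. A function from $\lambda$ to $\lambda$ is identified with the image of its graph under $\mathrm{pr}$.

An *inner model* is a transitive class model of ZF. One that includes $\mathcal P(\lambda)$ also includes $\mathcal H(\lambda^+)$.

**0.3 Definition.** 1) A *degree notion* on $\lambda$ is a pair $(\le,e)$ such that:

- (a) $\le$ is a quasi-order on $\mathcal P(\lambda)$, and $e:\mathcal P(\lambda)\to\mathcal P(\lambda)$;
- (b) $a^{[\xi]}\le a$ for all $a\subseteq\lambda$ and $\xi<\lambda$;
- (c) if $b\le a$, then $b$ is a section of $e(a)$.

2) We write $a\equiv b$ for $a\le b\le a$. A function on $\mathcal P(\lambda)$ is *invariant* if it is constant on each $\equiv$-class, and a set is invariant if its characteristic function is.

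3) A *cone* is a set of the form $\{b:a\le b\}$. A set is *cofinal* if it meets every cone.

4) *Degree determinacy* holds in an inner model $W\supseteq\mathcal P(\lambda)$ if every invariant set in $W$ includes a cone or is disjoint from one.

**0.4 Definition.** The *$\lambda$-Borel* sets form the least family which contains $\{a\subseteq\lambda:\xi\in a\}$ for each $\xi<\lambda$ and is closed under complements and unions of at most $\lambda$ sets. A function $f:\mathcal P(\lambda)\to\mathcal P(\lambda)$ is *$\lambda$-Borel* if $\{a:\xi\in f(a)\}$ is $\lambda$-Borel for every $\xi<\lambda$. Such functions are closed under composition.

For example, let $b\le a$ mean that $b$ is first order definable with parameters in $(\lambda,<,\mathrm{pr},a)$, and let $e(a)$ list the definable sets by their definitions. This is a degree notion with $e$ $\lambda$-Borel.

**0.5 Definition.** Let Z be Zermelo set theory. For $a\subseteq\lambda$ let $\alpha(a)$ be the least $\alpha>\lambda$ such that $L_\alpha[a]\models \mathrm Z$, and let $M_a=L_{\alpha(a)}[a]$. We write $b\le_{\mathrm Z}a$ if $b\in M_a$. The resulting equivalence classes are the *Zermelo degrees*.

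One may also put a fixed $w\subseteq\lambda$ into all the models, for instance a code for a well-ordering of $\mathcal H(\lambda)$ when $|\mathcal H(\lambda)|=\lambda$. This variant is covered by 4.1.

**0.6 Fact.** *For any degree notion, a union of at most $\lambda$ non-cofinal sets is not cofinal.*

*Proof.* Suppose $A_\xi$ misses the cone above $a_\xi$, for $\xi<\lambda$. Let $a$ have sections $a_\xi$. By 0.3(1)(b), the union misses the cone above $a$. $\square_{0.6}$

## §1 Zermelo degrees

The material of this section is standard. We include proofs because Z lacks Replacement. We use the following basic facts on relative constructibility (see [De84]), valid for $a\subseteq\lambda$ and limit $\alpha>\lambda$.

- (L1) $L_\alpha[a]$ has a well-ordering definable from $a$. A $\Sigma_1$-elementary submodel which includes $\lambda\cup\{\lambda,a\}$ collapses to $L_\gamma[a]$ for some $\gamma\le\alpha$.
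- (L2) If $\lambda\le\gamma<\alpha$, then in $L_\alpha[a]$ the set $L_\gamma[a]$ has cardinality $|\gamma|$.
- (L3) If $\beta>\lambda$ is a successor cardinal of $L_\alpha[a]$, then $L_\beta[a]\models\mathrm{ZFC}^-$. Every member of $L_\alpha[a]$ which is a subset of a member of $L_\beta[a]$ belongs to $L_\beta[a]$.

**1.1 Claim.** *Let $a\subseteq\lambda$.*

1) *The successor cardinals of $M_a$ are cofinal in $\alpha(a)$.*

2) *Every member of $M_a$ is definable in $M_a$ from $a$, $\lambda$ and finitely many ordinals $<\lambda$.*

3) *If $b\subseteq\lambda$ and $b\in M_a$, then $\alpha(b)\le\alpha(a)$ and $M_b\subseteq M_a$.*

4) *There is $e\in L(\mathcal P(\lambda))$ such that $(\le_{\mathrm Z},e)$ is a degree notion. Two sets $a,b$ have the same Zermelo degree iff $M_a=M_b$.*

*Proof.* 1) By Pairing, $\alpha(a)$ is a limit ordinal. Suppose $M_a$ had a largest cardinal $\mu$. By (L2), every set in $M_a$ would have cardinality at most $\mu$ there, including the power set of $\mu$. This contradicts Cantor's theorem.

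2) By (L1), the elements so definable form an elementary submodel $X$, which collapses to some $L_\gamma[a]\models \mathrm Z$ with $\gamma>\lambda$. By minimality, $\gamma=\alpha(a)$. The collapse fixes the allowed parameters, and every member of $X$ is definable in $X$ from them. So the same is true of $M_a$.

3) Let $N=L_{\alpha(a)}[b]$. By part (1) and (L3), this is a definable subclass of $M_a$. It suffices to show that $N\models\mathrm Z$. Only Separation and Power Set need attention, and both follow from

$(*)$ if $\beta>\lambda$ is a successor cardinal of $M_a$ and $x\in L_\beta[b]$, then every $y\subseteq x$ definable over $N$ with parameters belongs to $L_\beta[b]$.

[Why? Let $\beta=(\mu^+)^{M_a}$, and choose $\gamma\in(\lambda,\beta)$ with $x\in L_\gamma[b]$. Let $y$ be defined by a $\Sigma_m$ formula, $m\ge1$. Let $X$ be the closure of $L_\gamma[b]$ and the parameters of that formula under pairing and a definable $\Sigma_m$ Skolem function of $N$. By (L1), $X$ collapses to some $L_{\gamma'}[b]$. The collapse fixes $x$ and its members, so $y\in L_{\gamma'+1}[b]$.

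The terms which name the members of $X$ form a set of cardinality at most $\mu$ in $M_a$. Equality and membership between their values are definable over $N$, so these relations belong to $M_a$ by Separation. Thus $M_a$ contains a copy of $(X,\in)$ on a subset of $\mu$. By (L3), this copy and its transitive collapse belong to $L_\beta[a]$. Hence $\gamma'<\beta$.]

4) Transitivity of $\le_{\mathrm Z}$ and the last sentence follow from part (3), and 0.3(1)(b) is clear. Let $\langle(\varphi_\xi,\bar\eta_\xi):\xi<\lambda\rangle$ list the pairs consisting of a formula and a finite sequence from $\lambda$. Put
$$e(a)^{[\xi]}=\{\gamma<\lambda: M_a\models\varphi_\xi(\gamma,a,\lambda,\bar\eta_\xi)\}.$$
Then 0.3(1)(c) holds by part (2), and the definition is absolute to $L(\mathcal P(\lambda))$. $\square_{1.1}$

**1.2 Claim.** *Assume*

- (a) *$z\subseteq\lambda$, and $\mathbb P\in M_z$ is a subtree of ${}^{\lambda>}\lambda$, ordered by extension;*
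- (b) *$g\in{}^\lambda\lambda$, and the proper initial segments of $g$ form a $\mathbb P$-generic filter over $M_z$.*

*<u>Then</u>*

- ($\alpha$) *for each formula, the forcing relation is definable over $M_z$, and the truth lemma holds for $M_z[g]$;*
- ($\beta$) *$M_{z\oplus g}=M_z[g]$ and $\alpha(z\oplus g)=\alpha(z)$.*

*Proof.* By 1.1(1) and (L3), $M_z$ is the increasing union of models $L_\beta[z]$ of $\mathrm{ZFC}^-$ which contain $\mathbb P$. These models agree on the forcing relation for atomic formulas. For each of them, $L_\beta[z][g]=L_\beta[z\oplus g]$.

Extend the forcing relation to all formulas by the usual clauses, with names ranging over $M_z$. The dense sets used in the inductive proof of the truth lemma are definable subsets of $\mathbb P$, so they belong to $M_z$ by Separation. This proves ($\alpha$).

Let $\tau\in M_z$ be a name. The usual name for a definable subset of its value is a definable subset of $\mathrm{dom}(\tau)\times\mathbb P$. The usual name for the power set of its value is formed from $\mathcal P(\mathrm{dom}(\tau)\times\mathbb P)^{M_z}$. Both names belong to $M_z$. Hence $M_z[g]=L_{\alpha(z)}[z\oplus g]$ satisfies Z, and so $\alpha(z\oplus g)\le\alpha(z)$. The reverse inequality is 1.1(3). $\square_{1.2}$

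## §2 Singular cardinals

In this section the degree notion is arbitrary. We first construct an invariant function with few values which is unbounded on every cone.

**2.1 Claim.** *Assume*

- (a) *$\kappa=\mathrm{cf}(\lambda)<\theta=\mathrm{cf}(\theta)<\lambda$;*
- (b) *$(\le,e)$ is a degree notion on $\lambda$.*

*<u>Then</u> there is $F:\mathcal P(\lambda)\to\theta$ such that*

- ($\alpha$) *$F$ is invariant;*
- ($\beta$) *for every $a\subseteq\lambda$ and $\zeta^*<\theta$ there is $b\ge a$ with $F(b)>\zeta^*$;*
- ($\gamma$) *$F$ is defined from $e$ and a member of $\mathcal H(\lambda^+)$ by a fixed formula, absolute to inner models which include $\mathcal P(\lambda)$ and contain $e$;*
- ($\delta$) *if $e$ is $\lambda$-Borel, then so is every fibre of $F$.*

*Proof.* Fix an increasing sequence $\langle\lambda_i:i<\kappa\rangle$ of cardinals with limit $\lambda$ and $\lambda_0\ge\theta$. For each $\gamma<\lambda$ of cofinality $\theta$, fix a *ladder*, that is, an increasing cofinal function $c_\gamma:\theta\to\gamma$. These choices, together with $\theta$, form the parameter in ($\gamma$).

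<u>Stage A</u>: *Hulls and jumps.* By induction on $\zeta\le\theta$ we define the following, for all $a\subseteq\lambda$ and $i<\kappa$.

- (i) $H_{i,\zeta}(a)$ is the closure of $\{a\}$ under the function $e$, the functions $b\mapsto b^{[\xi]}$ for $\xi<\lambda_i$, and the functions $J_{\zeta'}$ for $\zeta'<\zeta$.
- (ii) $\chi_{i,\zeta}(a)=\sup\{\gamma+1:\gamma<\lambda_i^+\text{ and }\{\gamma\}\in H_{i,\zeta}(a)\}$.
- (iii) If $\zeta<\theta$, then $J_\zeta(a)\subseteq\lambda$ is given by
$$J_\zeta(a)^{[0]}=a,\qquad J_\zeta(a)^{[1+i]}=\{\chi_{i,\zeta}(a)\}\quad(i<\kappa),$$
all its other sections being empty.

In (i) we close under at most $\lambda_i$ unary functions. So $|H_{i,\zeta}(a)|\le\lambda_i$, and $\chi_{i,\zeta}(a)<\lambda_i^+<\lambda$. Thus (iii) makes sense. The hulls increase with $\zeta$, and

$(*)_1$ if $b\in H_{i,\zeta}(a)$, then $H_{i,\zeta}(b)\subseteq H_{i,\zeta}(a)$.

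<u>Stage B</u>: *The basic properties.* For all $a\subseteq\lambda$, $i<\kappa$ and $\zeta<\theta$ we have:

$(*)_2$ $\chi_{i,\zeta}(a)<\chi_{i,0}(J_\zeta(a))\le\chi_{i,\zeta+1}(a)$.

[Why? As $1+i<\kappa<\lambda_i$, the section $\{\chi_{i,\zeta}(a)\}$ of $J_\zeta(a)$ belongs to $H_{i,0}(J_\zeta(a))$. This gives the first inequality. As $J_\zeta(a)\in H_{i,\zeta+1}(a)$, the second follows from $(*)_1$.]

$(*)_3$ $\langle\chi_{i,\zeta}(a):\zeta<\theta\rangle$ is strictly increasing with supremum $\chi_{i,\theta}(a)$. In particular, $\chi_{i,\theta}(a)$ has cofinality $\theta$.

[Why? It is strictly increasing by $(*)_2$. Each member of $H_{i,\theta}(a)$ is obtained from $a$ in finitely many steps, so $H_{i,\theta}(a)=\bigcup_{\zeta<\theta}H_{i,\zeta}(a)$.]

$(*)_4$ $a\le J_\zeta(a)$, and $\chi_{i,\theta}(J_\zeta(a))=\chi_{i,\theta}(a)$.

[Why? The set $a$ is the $0$-th section of $J_\zeta(a)$. So $a\le J_\zeta(a)$, and each of the two sets belongs to the hull $H_{i,\theta}$ of the other. By $(*)_1$ the two hulls are equal.]

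$(*)_5$ If $a\equiv b$, then for all sufficiently large $i<\kappa$ we have $\chi_{i,0}(a)=\chi_{i,0}(b)$ and $\chi_{i,\theta}(a)=\chi_{i,\theta}(b)$.

[Why? By 0.3(1)(c) there are $\xi,\xi'<\lambda$ with $b=e(a)^{[\xi]}$ and $a=e(b)^{[\xi']}$. If $\lambda_i>\xi,\xi'$, then $b\in H_{i,0}(a)$ and $a\in H_{i,0}(b)$. Now use $(*)_1$.]

<u>Stage C</u>: *The function.* By $(*)_3$, there is a ladder on $\chi_{i,\theta}(a)$, and $\chi_{i,0}(a)$ lies below this ordinal. We record its position on the ladder:
$$n_i(a)=\min\{\zeta<\theta:\ c_{\chi_{i,\theta}(a)}(\zeta)\ge\chi_{i,0}(a)\}.$$
Since $\theta$ is regular and $\kappa<\theta$, the ordinals $n_i(a)$, $i<\kappa$, are bounded below $\theta$. So we may define
$$F(a)=\min\{\zeta<\theta:\ n_i(a)\le\zeta\text{ for all sufficiently large }i<\kappa\}.$$
If $a\equiv b$, then by $(*)_5$ we have $n_i(a)=n_i(b)$ for all sufficiently large $i$. This proves ($\alpha$).

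For ($\beta$), fix $a$ and $\zeta^*$, and put $\gamma_i=\chi_{i,\theta}(a)$. By $(*)_3$, for each $i<\kappa$ there is $\zeta_i<\theta$ with $\chi_{i,\zeta_i}(a)\ge c_{\gamma_i}(\zeta^*)$. Let $\zeta=\sup_{i<\kappa}\zeta_i$. Then $\zeta<\theta$, and we put $b=J_\zeta(a)$.

By $(*)_4$ we have $b\ge a$ and $\chi_{i,\theta}(b)=\gamma_i$ for every $i$. So $b$ uses the same ladders as $a$. By $(*)_2$ and $(*)_3$,
$$\chi_{i,0}(b)>\chi_{i,\zeta}(a)\ge c_{\gamma_i}(\zeta^*)\qquad\text{for every }i<\kappa .$$
Hence $n_i(b)>\zeta^*$ for every $i$, and therefore $F(b)>\zeta^*$.

<u>Stage D</u>: *Definability.* After the initial choice of the parameter, all the definitions were explicit recursions on subsets of $\lambda$ and ordinals. This gives ($\gamma$).

Assume that $e$ is $\lambda$-Borel. We show by induction on $\zeta\le\theta$ that each $\chi_{i,\zeta}$ has $\lambda$-Borel fibres, and that $J_\zeta$ is $\lambda$-Borel if $\zeta<\theta$. Let $T$ be the set of finite compositions of the functions in (i), including the identity. By the induction hypothesis, $T$ consists of at most $\lambda_i$ functions, all $\lambda$-Borel. For $\gamma<\lambda_i^+$,
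$$\{a:\chi_{i,\zeta}(a)>\gamma\}=\bigcup_{t\in T}\ \bigcup_{\gamma\le\gamma'<\lambda_i^+}\{a:t(a)=\{\gamma'\}\},$$
and this set is $\lambda$-Borel. So $\chi_{i,\zeta}$ has $\lambda$-Borel fibres, and then $J_\zeta$ is $\lambda$-Borel by (iii).

Each fibre of $n_i$ is a union of at most $\lambda$ sets of the form $\{a:\chi_{i,0}(a)=\gamma,\ \chi_{i,\theta}(a)=\gamma'\}$. Finally,
$$\{a:F(a)\le\zeta\}=\bigcup_{j<\kappa}\ \bigcap_{j\le i<\kappa}\{a:n_i(a)\le\zeta\}.$$
This proves ($\delta$). $\square_{2.1}$

**2.2 Observation.** *In 2.1, the set $X$ of those $\zeta<\theta$ for which $F^{-1}\{\zeta\}$ is cofinal has cardinality $\theta$.*

*Proof.* By 0.6, some cone misses $F^{-1}\{\zeta\}$ for all $\zeta\notin X$. On that cone $F$ takes values in $X$. So $X$ is unbounded in $\theta$ by 2.1($\beta$). $\square_{2.2}$

This already refutes degree determinacy. To get $\lambda$ pieces we use a theorem of Erdős and Tarski [ET43]: if $\lambda$ is singular and a Boolean algebra has antichains of every cardinality $<\lambda$, then it has an antichain of cardinality $\lambda$.

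**2.3 Claim.** *Assume*

- (a) *$\lambda$ is singular;*
- (b) *$(\le,e)$ is a degree notion on $\lambda$.*

*<u>Then</u> there is an invariant $G:\mathcal P(\lambda)\to\lambda$ such that*

- ($\alpha$) *every fibre of $G$ is cofinal;*
- ($\beta$) *$G$ belongs to every inner model which includes $\mathcal P(\lambda)$ and contains $e$;*
- ($\gamma$) *if $e$ is $\lambda$-Borel, then so is every fibre of $G$.*

*Proof.* For each regular $\theta\in(\mathrm{cf}(\lambda),\lambda)$ let $F_\theta$ be as in 2.1. Let $\mathbb B$ be the algebra of sets generated, using finite Boolean operations, by the fibres of all the $F_\theta$. Its members are invariant.

By 2.2, the quotient of $\mathbb B$ by the ideal of non-cofinal sets has antichains of every cardinality $<\lambda$. So there are cofinal sets $B_\varepsilon\in\mathbb B$, for $\varepsilon<\lambda$, whose pairwise intersections are not cofinal. Let $G(a)$ be the least $\varepsilon$ with $a\in B_\varepsilon$, and let $G(a)=0$ if there is none. Then
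$$G^{-1}\{\varepsilon\}\supseteq B_\varepsilon\setminus\bigcup_{\varepsilon'<\varepsilon}(B_\varepsilon\cap B_{\varepsilon'}),$$
and the right side is cofinal by 0.6. This gives ($\alpha$).

The parameters of the $F_\theta$, together with Boolean terms describing the $B_\varepsilon$, form a single member of $\mathcal H(\lambda^+)$. So ($\beta$) follows from 2.1($\gamma$). Clause ($\gamma$) follows from 2.1($\delta$). $\square_{2.3}$

## §3 Regular cardinals

Here we deal with Zermelo degrees. A degree determines a closed unbounded subset of $\lambda$ up to an initial segment, and we show that its non-accumulation points can be steered into given stationary sets.

**3.1 Hypothesis.** $\lambda$ is regular, and $\bar S=\langle S_\varepsilon:\varepsilon<\lambda\rangle$ is a sequence of pairwise disjoint stationary subsets of $\{\delta<\lambda:\mathrm{cf}(\delta)=\aleph_0\}$. Such a sequence exists by Solovay's splitting theorem [So71]. For each $\delta<\lambda$ of cofinality $\aleph_0$ we fix an increasing cofinal sequence $\langle\rho^\delta_m:m<\omega\rangle$ in $\delta$.

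**3.2 Definition.** Let $a\subseteq\lambda$.

1) For $\delta<\lambda$, let $\mathrm{Df}(a,\delta)$ be the set of ordinals $<\lambda$ which are definable in $M_a$ from $a$, $\lambda$ and finitely many ordinals $<\delta$.

2) Let $C_a=\{\delta<\lambda:\mathrm{Df}(a,\delta)\subseteq\delta\}$, and let $\mathrm{nacc}(C_a)=\{\delta\in C_a:\sup(C_a\cap\delta)<\delta\}$.

As $\lambda$ is regular and uncountable, $C_a$ is closed and unbounded in $\lambda$. Note that $0\notin C_a$.

**3.3 Fact.** *If $M_a=M_b$, then $\mathrm{nacc}(C_a)$ and $\mathrm{nacc}(C_b)$ differ by a bounded set.*

*Proof.* By 1.1(2) there is $\delta_*<\lambda$ such that each of $a,b$ is definable in $M_a$ from the other, $\lambda$ and ordinals $<\delta_*$. So $\mathrm{Df}(a,\delta)=\mathrm{Df}(b,\delta)$ for $\delta\ge\delta_*$, and $C_a\setminus\delta_*=C_b\setminus\delta_*$. $\square_{3.3}$

**3.4 Claim.** *Let $z\subseteq\lambda$ and $f:\lambda\to\lambda$. <u>Then</u> there is $a\ge_{\mathrm Z}z$ such that, if $\langle\delta_i:i<\lambda\rangle$ lists $\{0\}\cup C_a$ in increasing order, we have $\delta_{i+1}\in S_{f(i)}$ for every $i<\lambda$.*

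*Proof.* <u>Stage A</u>: *The forcing.* Replacing $z$ by a set of higher degree, we may assume that $f$, $\bar S$ and the system $\langle\rho^\delta_m\rangle_{\delta,m}$ belong to $L[z]$. In $L[z]$, the cardinal $\lambda$ is regular and each $S_\varepsilon$ is stationary. Let $M=M_z$. By 1.1(2), $M$ has cardinality $\lambda$ in $L[z]$.

Let $\mathbb P=({}^{\lambda>}\lambda)\cap L[z]$, ordered by extension. Then

$(*)_1$ $\mathbb P\subseteq L_\lambda[z]$. Hence $\mathbb P\in M$, and $\mathbb P$ is definable in $M$ from $z$ and $\lambda$.

[Why? Work in $L[z]$, and let $p\in\mathbb P$. Take an elementary submodel $X$ of a large limit level of $L[z]$ such that $p,z,\lambda\in X$, $|X|<\lambda$ and $X\cap\lambda$ is an ordinal $\delta$. By regularity, $p\subseteq\delta\times\delta$. So $p$ belongs to the collapse of $X$. This collapse is $L_\gamma[z\cap\delta]$ for some $\gamma<\lambda$, and is included in $L_\lambda[z]$.]

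Let $\langle\varphi_l:l<\omega\rangle$ list the formulas with four free variables. For $m<\omega$ and $\eta<\lambda$, let $D_{m,\eta}$ be the set of $p\in\mathbb P$ of length at least $\eta$ which belong to every dense open subset of $\mathbb P$ of the form
$$\{q\in\mathbb P:M\models\varphi_l(q,z,\lambda,\bar\xi)\},\qquad l\le m,\quad \bar\xi\in{}^{\omega>}\eta .$$
There are fewer than $\lambda$ such sets, and in $L[z]$ the forcing $\mathbb P$ is closed under unions of chains of length $<\lambda$. So $D_{m,\eta}$ is dense and open. Since only finitely many formulas are involved,

$(*)_2$ for each fixed $m$, the relation "$p\in D_{m,\eta}$" between $p$ and $\eta$ is definable in $M$ from $z$ and $\lambda$.

<u>Stage B</u>: *The construction.* Working in $L[z]$, we define an increasing continuous sequence $\langle\delta_i:i<\lambda\rangle$ and a function $g:\lambda\to\lambda$, by specifying $g\restriction\delta_i\in\mathbb P$. We start with $\delta_0=0$ and take unions at limits.

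Suppose $g\restriction\delta_i$ is defined. Since $S_{f(i)}$ is stationary, there is $N\prec(\mathcal H(\lambda^+),\in)^{L[z]}$ such that
$$M,\ z,\ \lambda,\ g\restriction\delta_i\in N\qquad\text{and}\qquad \delta:=N\cap\lambda\in S_{f(i)}.$$
Let $\delta_{i+1}=\delta$. By induction on $m$ we choose $p_m,q_m\in\mathbb P\cap N$ and $\eta_m<\delta$, keeping $\ell g(p_m)\le\eta_m$.

- (i) Let $p_0=g\restriction\delta_i$ and $\eta_0=\delta_i$.
- (ii) Take an extension of $p_m$ in $D_{m,\eta_m}\cap N$, and let $q_m$ be its shortest initial segment which lies in $D_{m,\eta_m}$. As $\ell g(q_m)\ge\eta_m\ge\ell g(p_m)$, the sequence $q_m$ extends $p_m$.
- (iii) Let $\eta_{m+1}=\max\{\ell g(q_m)+1,\ \rho^\delta_m\}$ and $p_{m+1}=q_m{}^\frown\langle\eta_{m+1}\rangle$.

The $\eta_m$ increase to $\delta$, and $\eta_m\le\ell g(q_m)<\delta$. So $\bigcup_m p_m$ has length $\delta$, and we let it be $g\restriction\delta_{i+1}$.

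This completes the construction. Let $a=z\oplus g$, so $a\ge_{\mathrm Z}z$.

<u>Stage C</u>: *Computing $C_a$.*

$(*)_3$ $g$ is $\mathbb P$-generic over $M$. Hence, by 1.2, $M_a=M[g]$ and $\alpha(a)=\alpha(z)$.

[Why? By 1.1(2), a dense open set $D\in M$ is defined by some $\varphi_l$ from $z$, $\lambda$ and a finite sequence $\bar\xi$ from $\lambda$. At any step $i$ with $\bar\xi\in{}^{\omega>}\delta_i$, the condition $q_l$ belongs to $D_{l,\eta_l}\subseteq D$.]

Now fix $i<\lambda$, and let $N,q_m,\eta_m$ be as in step $i$.

$(*)_4$ $\delta_{i+1}\in C_a$.

[Why? Suppose $\beta<\lambda$ is defined in $M_a$ by a formula $\psi$ from $a$, $\lambda$ and $\bar\xi\in{}^{\omega>}\delta_{i+1}$. Let $\dot a$ be the canonical name for $z\oplus g$. Let $D$ be the set of conditions which either force that $\psi(\cdot,\dot a,\lambda,\bar\xi)$ does not define an ordinal $<\lambda$, or force for some particular $\beta'<\lambda$ that it defines $\beta'$.

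By 1.2($\alpha$), $D$ is dense, open and definable in $M$ from $z,\lambda,\bar\xi$. So $q_m\in D$ for all large $m$. Such a $q_m$ is an initial segment of $g$, so it forces that the ordinal defined is $\beta$. Thus $\beta$ is definable in $M$ from $q_m,z,\lambda,\bar\xi$. All of these belong to $N$, and so does $M$. Hence $\beta\in N\cap\lambda=\delta_{i+1}$.]

$(*)_5$ $\eta_m\in\mathrm{Df}(a,\delta_i+1)$ for every $m<\omega$.

[Why? We use induction on $m$, starting from $\eta_0=\delta_i$. In $M_a$, both $z$ and $g$ are definable from $a$ and $\lambda$. By $(*)_3$, $M=L_{\alpha(a)}[z]$ is a class of $M_a$ definable from $z$. So by $(*)_2$, the set $D_{m,\eta_m}$ is definable in $M_a$ from $a,\lambda,\eta_m$. By (ii), $q_m$ is the shortest initial segment of $g$ in this set. By (iii), $\eta_{m+1}=g(\ell g(q_m))$.]

The $\eta_m$ are cofinal in $\delta_{i+1}$. So by $(*)_5$, no ordinal strictly between $\delta_i$ and $\delta_{i+1}$ belongs to $C_a$. Together with $(*)_4$ and the closedness of $C_a$, this gives $C_a=\{\delta_i:0<i<\lambda\}$. By construction, $\delta_{i+1}\in S_{f(i)}$ for every $i$. $\square_{3.4}$

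**3.5 Conclusion.** *For $a\subseteq\lambda$ let*
$$X(a)=\{\varepsilon<\lambda: S_\varepsilon\cap\mathrm{nacc}(C_a)\text{ is unbounded in }\lambda\}.$$
*The function $X$ belongs to $L(\mathcal P(\lambda))$ and is constant on each Zermelo degree. On every cone it takes every nonempty subset of $\lambda$ as a value.*

*Proof.* The definition uses only the parameter $\bar S\in\mathcal H(\lambda^+)$, and is absolute to $L(\mathcal P(\lambda))$. Invariance follows from 3.3.

Given a nonempty $Y\subseteq\lambda$, choose $f:\lambda\to Y$ which takes each value in $Y$ unboundedly often. For any $z$, let $a\ge_{\mathrm Z}z$ be as in 3.4. Then $\mathrm{nacc}(C_a)=\{\delta_{i+1}:i<\lambda\}$. As the $S_\varepsilon$ are pairwise disjoint, $X(a)=Y$. $\square_{3.5}$

## §4 On degree determinacy

*Proof of 0.2.* Part (2) is 2.3. For singular $\lambda$, the function in part (1) comes from 2.3 and 1.1(4). For regular $\lambda$, take $G(a)=\min X(a)$ with $X$ from 3.5, and $G(a)=0$ if $X(a)$ is empty.

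In either case $G^{-1}\{0\}$ is an invariant set in $L(\mathcal P(\lambda))\subseteq L(V_{\lambda+1})$. Both it and its complement meet every cone. $\square_{0.2}$

The theorem passes to relativized Zermelo degrees and to all finer notions.

**4.1 Conclusion.** *Assume*

- (a) *$(\le,e)$ is a degree notion on an uncountable cardinal $\lambda$;*
- (b) *$w\subseteq\lambda$, and $b\le a$ implies $b\in M_{w\oplus a}$.*

*<u>Then</u> some invariant function from $\mathcal P(\lambda)$ to $\lambda$, belonging to $L(\mathcal P(\lambda))$, takes every value on every $\le$-cone.*

*Proof.* Let $G$ be as in 0.2(1), and put $G'(a)=G(w\oplus a)$. If $a\equiv b$, then $M_{w\oplus a}=M_{w\oplus b}$ by (b) and 1.1(3). So $G'$ is invariant.

Given $z\subseteq\lambda$ and $\varepsilon<\lambda$, choose $a'\ge_{\mathrm Z}w\oplus z$ with $G(a')=\varepsilon$, and let $a=z\oplus a'$. Then $z\le a$ and $M_{w\oplus a}=M_{a'}$. Hence $G'(a)=\varepsilon$. $\square_{4.1}$

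**4.2 Concluding Remarks.** 1) Theorem 0.2(1) also excludes a weaker form of degree determinacy. The Boolean algebra of invariant sets in $L(\mathcal P(\lambda))$, modulo the non-cofinal ones, has an antichain of size $\lambda$. So on these sets the cone filter is not an intersection of fewer than $\lambda$ ultrafilters.

2) Our splitting sets use a subset of $\lambda$ as a parameter. For $\lambda=\aleph_1$, Taranovsky [Ta16] obtains, under additional hypotheses, a cone theorem for sets definable from real parameters. This does not conflict with §3, where the parameter is $\bar S$.

<u>Question</u>: 1) For regular $\lambda$, does degree determinacy fail in $L(\mathcal P(\lambda))$ for every degree notion with $e\in L(\mathcal P(\lambda))$, as it does for singular $\lambda$?

2) For singular $\lambda$, can we always get $2^\lambda$ pieces, as in 3.5?
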